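\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
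\newtheorem{remark}[theorem]{Remark}

\title{A converse to design switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ihringer and Simoens showed that $(r,\lambda)$-designs give switching methods for cospectral graphs. We prove a converse: two adjacency matrices are conjugate by a regular rational orthogonal matrix if and only if the graphs differ by a single design switching after the same graph $H$ is added to both. With four copies of each graph, this covers all $\RR$-cospectral pairs. The graph $H$ cannot be omitted, and the number four is best possible.
\end{abstract}

\section{Introduction}

It is an old problem to understand why two graphs can have the same spectrum \cite{vDH}. Xiang \cite{Xiang} recently proved that almost every graph is determined by its spectrum together with that of its complement. So \emph{$\RR$-cospectral} pairs, which agree in both spectra, are exceptional, and one would like to know where they come from.

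The standard source of such pairs is \emph{switching}, as in the methods of Godsil and McKay (GM) \cite{GM}, of Wang, Qiu and Hu (WQH) \cite{WQH,QJW} and of Abiad and Haemers \cite{AH}. Ihringer and Simoens \cite{IS} found a common framework for these methods. An \emph{$(r,\lambda)$-design} consists of a set of points and a multiset of subsets, called blocks, with $r$ blocks on each point and $\lambda$ blocks on each pair of points. We always assume $r>\lambda$.

\begin{theorem}[Design switching {\cite[Theorem~1 and its proof]{IS}}]\label{thm:IS}
Let $\cD_1$ and $\cD_2$ be $(r,\lambda)$-designs on $v$ points whose point-block incidence matrices satisfy $N_1^TN_1=N_2^TN_2$. Then
\[R=\tfrac1{r-\lambda}\left(N_1N_2^T-\lambda J\right)\]
is a regular orthogonal matrix with $R^TN_1=N_2$. Identify the points with a set $C$ of vertices of a graph $\Gamma$. Assume that $R^TA_CR$ is an adjacency matrix, where $A_C$ is that of the subgraph induced on $C$, and that the neighbourhood in $C$ of each other vertex is a block of $\cD_1$. Then conjugation by $R\oplus I$ turns $\Gamma$ into an $\RR$-cospectral graph.
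\end{theorem}

This is a sufficient condition, and \cite[Section~5]{IS} gives a switching method that it does not cover. An obvious restriction is that $R$ is rational. Call two graphs \emph{rationally conjugate} if their adjacency matrices are conjugate by a regular orthogonal matrix with rational entries. We show that, once a common graph may be added, there is no other restriction.

\begin{theorem}\label{thm:main}
For graphs $\Gamma$ and $\Gamma'$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ and $\Gamma'$ are rationally conjugate.
\item For some graph $H$, a single design switching turns $\Gamma\sqcup H$ into a graph isomorphic to $\Gamma'\sqcup H$.
\item For some graph $H$, a sequence of design switchings does so.
\end{enumerate}
In (ii), one may require that $\cD_2$ is $\cD_1$ with its blocks permuted by an involution.
\end{theorem}

Rationality can be traded for four disjoint copies, so that design switching characterises $\RR$-cospectrality.

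\begin{corollary}\label{cor:four}
Two graphs $\Gamma$ and $\Gamma'$ are $\RR$-cospectral if and only if, for some graph $H$, a single design switching turns $4\Gamma\sqcup H$ into a graph isomorphic to $4\Gamma'\sqcup H$.
\end{corollary}

\begin{remark}
\begin{enumerate}[(1)]
\item Both statements are sharp. The graph $H$ cannot be left out of (ii) (Example~\ref{ex:H}), and the corollary holds with $m$ in place of $4$ only if $4\mid m$ (Example~\ref{ex:four}).
\item If $\Gamma$ is controllable, that is, its walk matrix is nonsingular, then every graph $\RR$-cospectral with $\Gamma$ is rationally conjugate to it \cite{WX}. One copy then suffices.
\item The method of \cite[Section~5]{IS} has a rational matrix, so Theorem~\ref{thm:main} applies to every pair that it produces. There is no contradiction: our switching is not local. Its switching set is the whole graph, and $H$ is large and depends on the pair.
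\end{enumerate}
\end{remark}

The closest earlier work is \cite{IS}. Results in the converse direction were known in special situations, such as conjugating matrices with denominator~$2$ \cite{AH,ABS} and walk matrices of corank two \cite{ZY}. Other recent work connects graph switching with the switching of designs \cite{ACPS} and extends it to hypergraphs \cite{ACO}. We know of no earlier converse that holds for all graphs.

Section~\ref{sec:prelim} recalls what we need about quadratic forms, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:four}. Section~\ref{sec:sharp} contains the two examples. In Section~\ref{sec:appl} we answer a question from \cite{IS} on GM-switching with several cells.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\sqcup$ is disjoint union. We write $I$, $J$, $O$ and $\one$ for the identity matrix, the all-one matrix, the zero matrix and the all-one vector. An orthogonal matrix $Q$ is \emph{regular} if $Q\one=\one$. Two graphs are $\RR$-cospectral exactly when their adjacency matrices are conjugate by a real regular orthogonal matrix \cite{JN}.

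We use Witt's extension and cancellation theorems for nondegenerate quadratic forms in characteristic zero \cite[Chapter~I]{Lam}. We also use Siegel's theorem that a totally positive element of a number field is a sum of four squares in that field \cite{Siegel}. Diagonal forms are written $\langle a_1,\dots,a_m\rangle$.

Let $\Gamma$ have adjacency matrix $A$, and let $\theta$ be a real algebraic number. Let $q_\theta(\Gamma)$ be the restriction of the standard form to $\ker(A-\theta I)$, taken over $\QQ(\theta)$. Let $u_\theta(\Gamma)$ be the orthogonal projection of $\one$ onto this kernel. Under disjoint union, the forms $q_\theta$ and the numbers $\|u_\theta\|^2$ add. By \cite{JN}, two graphs are $\RR$-cospectral if and only if $\dim q_\theta$ and $\|u_\theta\|^2$ agree for all $\theta$.

\begin{lemma}\label{lem:witt}
\begin{enumerate}[(i)]
\item $\Gamma$ and $\Gamma'$ are rationally conjugate if and only if $q_\theta(\Gamma)\cong q_\theta(\Gamma')$ and $\|u_\theta(\Gamma)\|^2=\|u_\theta(\Gamma')\|^2$ for all $\theta$.
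\item If $\Gamma\sqcup H$ and $\Gamma'\sqcup H$ are rationally conjugate, then so are $\Gamma$ and $\Gamma'$.
\item $\Gamma$ and $\Gamma'$ are $\RR$-cospectral if and only if $4\Gamma$ and $4\Gamma'$ are rationally conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Necessity is clear. Conversely, pick one eigenvalue $\theta$ from each class of algebraic conjugates. The vectors $u_\theta(\Gamma')$ and $u_\theta(\Gamma)$ are both zero or both anisotropic. By Witt's extension theorem, some isometry between the eigenspaces over $\QQ(\theta)$ maps the first to the second. Extend it by zero on the orthogonal complement, and use its algebraic conjugates for the conjugates of $\theta$. The sum of all these matrices is a sum of traces, hence rational. It is orthogonal, fixes $\one$ and intertwines the adjacency matrices.

(ii) This follows from (i) and Witt cancellation.

(iii) Each coefficient $a$ in a diagonalisation of $q_\theta$ is a nonzero sum of squares, hence a sum of four squares. Multiplication by a quaternion of norm $a$ shows that $\langle a,a,a,a\rangle\cong\langle1,1,1,1\rangle$. So $q_\theta(4\Gamma)$ depends only on its dimension, and (i) applies.
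\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The work lies in (i)$\Rightarrow$(ii). The matrices of Theorem~\ref{thm:IS} are not closed under multiplication, so we first isolate a subclass whose members can be composed along two coordinates. With it we handle graphs in which the vertices have many twins, or are close to having them. Finally, GM-switching expresses every graph as a formal difference of such graphs.

\subsection{Balanced matrices}

Call a rational orthogonal matrix $R$ of order $v$ \emph{balanced} if there is a random vector $s\in\{\pm1\}^v$, with rational probabilities, such that
\[\EE[ss^T]=I\qquad\text{and}\qquad R^Ts\in\{\pm1\}^v\text{ always.}\]
We call $s$ a \emph{witness}; it is an orthogonal array of strength two in probabilistic language. After multiplying by an independent random sign, we always assume that $s$ and $-s$ have the same distribution. Note that $R^Ts$ is a witness for $R^T$. The identity is balanced, and multiplication by signed permutation matrices preserves the property. A balanced matrix need not be regular.

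\begin{lemma}\label{lem:design}
A regular balanced matrix $R$ is the matrix of Theorem~\ref{thm:IS} for two designs, where the blocks of $\cD_1$ are the possible sets $\{i: s_i=1\}$ for a witness $s$. If $R$ is symmetric, then it also arises from one design and an involution of its blocks.
\end{lemma}
\begin{proof}
Let $N_1$ have $b$ columns $\frac12(\one+s)$, with multiplicities proportional to the probabilities. As $R$ is regular, $N_2=R^TN_1$ has columns $\frac12(\one+R^Ts)$, so it is a 01-matrix. We have $N_1N_1^T=N_2N_2^T=\frac b4(I+J)$, so both are designs with $r=\frac b2$ and $\lambda=\frac b4$. Moreover, $N_1^TN_1=N_2^TN_2$ and $N_1N_2^T=\frac b4(R+J)$. If $R$ is symmetric, use the incidence matrices $(N_1\mid N_2)$ and $(N_2\mid N_1)$.
\end{proof}

\begin{lemma}\label{lem:GM}
The GM-matrix $G_c=\frac1cJ_{2c}-I_{2c}$ is balanced for every $c\geq1$.
\end{lemma}
\begin{proof}
With probability $\frac1{2c}$ let $s$ be one of $\pm\one$, and otherwise let $s$ be uniform among the vectors with sum zero. Then $G_cs=\pm s$, and for $i\ne j$ we have $\EE[s_is_j]=\frac1{2c}-(1-\frac1{2c})\frac1{2c-1}=0$.
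\end{proof}

\begin{lemma}\label{lem:glue}
Let $R_1$ and $R_2$ be balanced. Then $(R_1\oplus I)(I\oplus R_2)$ is balanced whenever the blocks $R_1$ and $R_2$ share at most two coordinates. In particular, $R_1\oplus R_2$ is balanced.
\end{lemma}
\begin{proof}
Let $W$ be the set of shared coordinates. Take witnesses $y$ for $R_1^T$ and $z$ for $R_2$. Since $|W|\le2$, both $y_W$ and $z_W$ are uniform on $\{\pm1\}^W$. Couple $y$ and $z$ so that $y_W=z_W$ and so that they are independent given this common value. They merge into one vector $w$.

For a coordinate $i\notin W$ of $y$, the function $\EE[y_i\mid y_W]$ is odd, hence linear because $|W|\leq2$. It is uncorrelated with each entry of $y_W$, so it is zero. Thus $\EE[ww^T]=I$. Both $(R_1\oplus I)w$ and $(I\oplus R_2^T)w$ are $\pm1$-vectors, so the former is a witness for the product.
\end{proof}

The next lemma restores regularity at the cost of extra coordinates.

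\begin{lemma}\label{lem:regular}
Let $R$ be balanced of order $v+m$ with $R^T(\one_v,0)=(\one_v,0)$. Then there is a regular balanced matrix $\tilde R$ such that, for all $x,x'\in\QQ^v$, the equation $R^T(x,0)=(x',0)$ implies $\tilde R^T(x,0)=(x',0)$.
\end{lemma}
\begin{proof}
Replacing $R$ by $R\oplus I_1$ if necessary, assume that $m$ is odd. Let $(s,z)$ be a witness, with image $(t,z')$, where $z$ and $z'$ are indexed by $\ZZ/m\ZZ$. Two values of the witness differ in as many positions as their images do, since inner products are preserved. So the product of all entries of $s$, $z$, $t$ and $z'$ is constant. The hypothesis gives $\sum s_i=\sum t_i$, hence $\prod s_i=\prod t_i$. After possibly negating the last column of $R$, we therefore have $\prod z_i\prod z_i'=1$.

The matrix $F=\mathrm{diag}(1,-1,1,1)\,G_2$ maps $(0,2,0,0)$ to $\one$. It also maps each $\pm1$-vector with product $1$ to a $\pm1$-vector. Add $3m$ coordinates $a_i,b_i,c_i$. Let $U$ act as $F$ on each quadruple of coordinates $(z_i,a_i,b_i,c_i)$, and let $U'$ act as $F$ on each $(z_i,a_i,b_{i+1},c_{i+2})$. Both fix the first $v$ coordinates. Put
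\[\tilde R^T=U'(R^T\oplus I)U^T.\]
The implication in the statement holds. The vector that is $1$ on the first $v$ coordinates, $2$ on each $a_i$ and $0$ elsewhere is fixed by $R^T\oplus I$, and both $U$ and $U'$ map it to $\one$. So $\tilde R$ is regular.

Given $(s,z)$, choose the signs $a_i,b_i,c_i$ uniformly subject to
\[a_ib_ic_i=z_i,\qquad a_ib_{i+1}c_{i+2}=z_i'\qquad(i\in\ZZ/m\ZZ).\]
View the equations as vertices and the unknowns as edges. This gives a cubic multigraph made of three perfect matchings. As $m$ is odd, any two of them form a Hamiltonian cycle. The system is solvable, because the multigraph is connected and $\prod z_i\prod z_i'=1$.

Every set $D$ of one or two edges meets some cycle exactly once. If $D$ lies in one matching, complete an edge of $D$ to a cycle using the other two matchings. Otherwise, take the Hamiltonian cycle that avoids the matching of one edge of $D$. Negating the signs on this cycle permutes the solutions and negates the product over $D$, so that product has conditional mean zero. Hence $w=(s,z,a,b,c)$ satisfies $\EE[ww^T]=I$, and $Uw$ is a witness for $\tilde R$.
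\end{proof}

\subsection{Frames}

A \emph{frame} is a finite multiset of vectors in a rational vector space. We write $+$ for the union of multisets and $k\cF$ for $k$ copies of $\cF$. The \emph{moment} of $\cF$ is $\mu(\cF)=\sum_{b\in\cF}b\otimes b$. Write $\cF\approx\cF'$ if, after adding zero vectors, the two frames are the rows of matrices $B$ and $B'$ with $B'=R^TB$ for a balanced $R$.

This relation is reflexive and symmetric, and it preserves the moment. It ignores zero vectors and signs of vectors, and it survives the application of a linear map to both sides. We do not use transitivity. Instead, Lemma~\ref{lem:glue} lets us \emph{glue along $\cW$}: if $|\cW|\le2$, then
\begin{equation}\label{eq:glue}
\cF_1\approx\cF_1'+\cW\ \text{ and }\ \cW+\cF_2\approx\cF_2'\quad\text{imply}\quad\cF_1+\cF_2\approx\cF_1'+\cF_2'.
\end{equation}
The case $\cW=\emptyset$ says that relations can be added. The matrix $G_2$ gives
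\begin{align}
\{p,\ \alpha,\ \beta,\ p+\alpha+\beta\}&\approx\{p+\alpha,\ p+\beta,\ \alpha+\beta\},\label{eq:pasch}\\
\{a,a,c,c\}&\approx\{a+c,\ a-c\},\label{eq:par}
\end{align}
where the second relation is the first with $p=a$ and $\alpha=-\beta=c$. Relation \eqref{eq:pasch} is the Pasch trade. Correcting a multiset by such trades is an idea from the theory of signed designs \cite{GJ,Wilson}.

\begin{lemma}\label{lem:replace}
Let $T$ be the lattice spanned by a linearly independent set $\cE=\{g_1,\dots,g_d\}$. Suppose that $\cS=M\cE$ satisfies $\cS\approx\cS'$, where $M\geq1$. Let $\cF_1$ and $\cF_2$ be frames with the same moment. Assume that both lie in $T$, or that both lie in $T\cup(y+T)$ for a vector $y$ outside the span of $T$. If $\cF_1+\cX\approx\cY$, then for some $j\ge0$,
\[\cF_2+\cX+j\cS\approx\cY+j\cS'.\]
\end{lemma}
\begin{proof}
Write $\cZ\to\cZ'$ if there is a $j\geq0$ such that every relation $\cZ+\cX\approx\cY$ implies $\cZ'+\cX\approx\cY+j\cS'$. This is transitive and can be applied to part of a frame. Taking $\cX=\emptyset$ and $\cY=\cZ$ shows that $\mu(\cZ')=\mu(\cZ)+j\mu(\cS)$. We have $\emptyset\to\cS$, and the following rule.
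\begin{enumerate}
\item[($*$)] Suppose that $\cW+\cH\approx\cW'$ with $|\cW|\le2$, and that $\emptyset\to\{h\}+\cJ_h$ for each $h\in\cH$. Then $\cW\to\cW'+\sum_h\cJ_h$.
\end{enumerate}
Indeed, we have relations $\{h\}+\cJ_h\approx j_h\cS'$. Glue them to $\cW'\approx\cW+\cH$ one at a time along the vectors $h$. This gives $\cW'+\sum\cJ_h\approx\cW+(\sum j_h)\cS'$, which we glue to $\cW+\cX\approx\cY$ along $\cW$.

Define the \emph{length} $|b|$ of $b\in T$ as the sum of the absolute values of its coordinates with respect to $\cE$.

\emph{Step 1. For each nonzero $b\in T$ we have $\emptyset\to\{b\}+\cJ$, where $\cJ\subset T$ consists of vectors of length at most $|b|$.}
For $|b|=1$, use $\emptyset\to\cS$. Otherwise, write $b=a+c$ with $|a|=|b|-1$ and $|c|=1$. Apply induction and ($*$) to \eqref{eq:par} with $\cW=\emptyset$, noting that $|a-c|\le|b|$.

\emph{Step 2. If $\cZ\subset T$ and $\mu(\cZ)$ is an integer multiple of $\mu(\cS)$, then $\cZ\to j\cS$ for some $j$.}
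A vector $b$ with $|b|\ge3$ can be written as $p+\alpha+\beta$ with nonzero summands whose lengths add up to $|b|$. By Step~1, rule ($*$) applies to \eqref{eq:pasch} with $\cW=\{b\}$, and it replaces $b$ by shorter vectors. So we may assume that all lengths are at most $2$. The moment is still a multiple of $\mu(\cS)$, hence diagonal. Therefore $\pm(g_i+g_k)$ and $\pm(g_i-g_k)$ occur equally often for $i\neq k$. Apply ($*$) with $\cH=\emptyset$ to \eqref{eq:par}, taking for $\cW$ each such pair and each vector $\pm2g_i$. Only vectors $\pm g_i$ remain, and the moment shows that they form $j\cS$ up to signs.

\emph{Step 3.} Suppose that the coset $y+T$ occurs. Let $\varphi$ be a linear functional with $\varphi(y)=1$ and $\varphi(T)=0$. The moment of a frame determines $\sum\varphi(b)^2$ and $\sum\varphi(b)b$. So the vectors of $\cF_1$ and of $\cF_2$ in $y+T$ agree in number and in sum. Apply ($*$) to \eqref{eq:pasch} with $\cW=\{p,p+\alpha+\beta\}$ and $\alpha,\beta\in T$. This replaces two vectors in $y+T$ by any other two with the same sum, and adds only vectors of $T$. Thus we can turn the coset vectors of $\cF_1$ into those of $\cF_2$, one at a time.

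In either case, Step~1 now supplies the vectors of $\cF_2$ in $T$. We obtain $\cF_1\to\cF_2+\cZ$ with $\cZ\subset T$, and $\mu(\cZ)$ is a multiple of $\mu(\cS)$. By Step~2, $\cF_1\to\cF_2+j\cS$. Comparing moments shows that exactly $j$ copies of $\cS'$ have been added.
\end{proof}

\subsection{Frames with large multiplicities}

Fix a rational orthogonal matrix $Q$ of order $n$ and a positive integer $\ell$ such that $\ell Q$ is integral. Let $\be=\{e_1,\dots,e_n\}$ be the standard basis, and let $\bff=\{f_1,\dots,f_n\}$ with $f_u=Qe_u$. As in Whitehead's lemma, our first relation comes from pairing $Q$ with its inverse.

\begin{lemma}\label{lem:base}
For $M=2\ell n$ we have $M\be\approx M\bff$.
\end{lemma}
\begin{proof}
Consider pairs $(s,s')$ of $n\times M$ matrices, with vectors of row sums $\sigma$ and $\sigma'$. Let $R^T$ be the linear map that adds a constant to each row so that the row sums become
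\[(\sigma,\sigma')\mapsto(-Q\sigma',\,Q^T\sigma).\]
It fixes the pairs with zero row sums and is an isometry on the pairs with constant rows, so it is orthogonal. If we fill row $u$ of $s$ with the vector $e_u$ and take $s'=0$, then the image has $s=0$ and has row $u$ of $s'$ filled with $f_u$. It remains to find a witness.

Let $(\sigma,\sigma')$ take each of the $4n$ values
\[\pm M(e_u,\,Q^Te_u),\qquad \pm M(Qe_u,\,-e_u)\qquad(1\le u\le n)\]
with probability $\frac1{4M}$, and let it be zero otherwise. All row sums are even integers in $[-M,M]$. Given them, choose the $2n$ rows independently and uniformly among the $\pm1$-rows with these sums.

We have $\EE[\sigma\sigma^T]=\EE[\sigma'\sigma'^T]=MI$ and $\EE[\sigma\sigma'^T]=O$. So entries in different rows are uncorrelated. The entries in one row are exchangeable and the square of their sum has mean $M$, so they are uncorrelated too. Finally, $R^T$ negates the constant row $u$ of $s$ in the first kind of event, negates the constant row $u$ of $s'$ in the second kind, and changes nothing else.
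\end{proof}

We need to remove the divisibility condition on the multiplicity.

\begin{prop}\label{prop:large}
There is a $k_0\geq1$ such that $k\be\approx k\bff$ for all $k\ge k_0$.
\end{prop}
\begin{proof}
Put $L=\ZZ^n$, $L'=QL$ and $\Lambda=L\cap L'$, so that $\ell L\subseteq\Lambda$. View moments as symmetric matrices. Let $\cM$ be the set of moments of relations $\cF\approx\cF'$ with $\cF\subset L$ and $\cF'\subset L'$. It is closed under addition and contains $zz^T$ for all $z\in\Lambda$. Let $\hat\cM=\cM-\cM$ be the group that it generates.

Suppose that $a\in L$, $b\in L'$ and $ca,cb\in\Lambda$ for an integer $c\geq1$. With $z=cb-ca$, the matrix $G_c$ gives
\[(2c-1)\{a\}+\{a+z\}\approx(2c-1)\{b\}+\{b-z\}.\]
The moment is $c(ab^T+ba^T)+zz^T$, so
\begin{equation}\label{eq:cross}
c(ab^T+ba^T)\in\hat\cM.
\end{equation}

We claim that $I\in\hat\cM$. By the theory of elementary divisors, there are a basis $g_1,\dots,g_n$ of $L$ and positive fractions $\rho_i=d_i/d_i'$ in lowest terms such that the $\rho_ig_i$ form a basis of $L'$. Then $d_ig_i\in\Lambda$. Write $I=\sum m_{ij}g_ig_j^T$. Since $I=\mu(\be)=\mu(\bff)$, we have $m_{ij}=m_{ji}\in\ZZ\cap\rho_i\rho_j\ZZ$. In particular $d_i^2\mid m_{ii}$, so the diagonal terms lie in $\hat\cM$.

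For $i\ne j$, put $c=\gcd(d_i,d_j')$ and $c'=\gcd(d_j,d_i')$. These numbers are coprime. The numerator of $\rho_i\rho_j$ is $d_id_j/(cc')$, and it divides $m_{ij}$. Applying \eqref{eq:cross} to $a=(d_i/c)g_i$ and $b=(d_j/c)g_j=(d_j'/c)\rho_jg_j$ shows that
\[\frac{d_id_j}{c}\,(g_ig_j^T+g_jg_i^T)\in\hat\cM.\]
By symmetry, the same holds with $c'$ in place of $c$, and hence with $cc'$. This proves the claim.

Write $I=X_1-X_2$ with $X_1,X_2\in\cM$. For large $h$, the integral matrix $hI-X_2$ is diagonally dominant, so it is a sum of matrices $bb^T$ with $b\in L$. With $M$ as in Lemma~\ref{lem:base}, we have $Mb\in\Lambda$ for these $b$. Therefore
\[(1+hM^2)I=X_1+(M^2-1)X_2+M^2(hI-X_2)\in\cM.\]
Take a relation $\cF\approx\cF'$ with this moment. Apply Lemma~\ref{lem:replace} to its left side with $\cS=M\be$, and then to the right side with $\cS=M\bff$. This gives $k\be\approx k\bff$ for some $k\equiv1\pmod M$. Every large integer is a sum of copies of $k$ and $M$, and relations can be added.
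\end{proof}

For frames $\cG$ and $\cH$, let $\cG\otimes\cH$ be the frame of all products $g\otimes h$. Call $\cG$ \emph{convertible} if $\cG\otimes\be\approx\cG\otimes\bff$. This does not depend on the signs of the vectors of $\cG$, and unions of convertible frames are convertible. By Proposition~\ref{prop:large}, a frame is convertible if each of its vectors has multiplicity at least $k_0$. We also need a case where some vectors are only congruent to each other.

\begin{prop}\label{prop:coset}
Let $T$ be the lattice spanned by a linearly independent set $\cE=\{g_1,\dots,g_d\}$, and let $y$ lie outside its span. Let $\cG$ be a frame of $k>3k_0$ vectors in $\pm y+T$. Then there is a $K_0$ such that $\cG+\sum K_i\{g_i\}$ is convertible whenever all $K_i\ge K_0$.
\end{prop}
\begin{proof}
Change signs so that $\cG\subset y+T$, and let $ky+\delta$ be the sum of its vectors. The frame
\[\cG'=(k_0+1)\{y+\delta\}+k_0\{y-\delta\}+(k-2k_0-1)\{y\}\]
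has the same size and sum. So $\mu(\cG)-\mu(\cG')=\sum m_{ij}\,g_i\otimes g_j$ with integers $m_{ij}=m_{ji}$. For each $i<j$, add to $\cG'$ the vectors $g_i+g_j$ and $g_i-g_j$, with multiplicities that are at least $k_0$ and have difference $m_{ij}$. If $K$ is large, we can then add at least $k_0$ copies of each $g_i$ to get a frame $\cG''$ with $\mu(\cG'')=\mu(\cG+K\cE)$. All multiplicities in $\cG''$ are at least $k_0$, so $\cG''\otimes\be\approx\cG''\otimes\bff$.

Apply Lemma~\ref{lem:replace} with the basis $\cE\otimes\be$, the relation $k_0\cE\otimes\be\approx k_0\cE\otimes\bff$ and the coset of $y\otimes e_u$. For $u=1,\dots,n$ in turn, it replaces $\cG''\otimes\{e_u\}$ by $(\cG+K\cE)\otimes\{e_u\}$. Do the same on the right side with $\bff$. Each step adds equally many copies of $\cE\otimes\be$ on the left and of $\cE\otimes\bff$ on the right. So $\cG+K'\cE$ is convertible for some $K'$, and we can take $K_0=K'+k_0$.
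\end{proof}

\subsection{From frames to graphs}

For adjacency matrices $X$ and $X'$, write $X\sim X'$ if
\[R^T(X\oplus Y)R=X'\oplus Y\]
for some adjacency matrix $Y$ and some regular balanced $R$.

\begin{lemma}\label{lem:equiv}
The relation $\sim$ is an equivalence relation, and $X\sim X'$ if and only if $X\oplus Z\sim X'\oplus Z$, for any adjacency matrix $Z$.
\end{lemma}
\begin{proof}
Regular balanced matrices are closed under transposition, direct sums and multiplication by permutation matrices. This gives everything except transitivity. For that we use the standard device of running two steps side by side. If $R_1$ takes $X\oplus Y_1$ to $X'\oplus Y_1$ and $R_2$ takes $X'\oplus Y_2$ to $X''\oplus Y_2$, then, up to permutations, $R_1\oplus R_2$ takes $X\oplus Y$ to $X''\oplus Y$ with $Y=Y_1\oplus X'\oplus Y_2$.
\end{proof}

Let $E$ be the rational vector space with basis $x_0,x_1,x_2,x_3,p,q,o,z$. Give it the symmetric bilinear form with
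\[(x_i,x_i)=(p,p)=(p,q)=1\]
and all other products of basis vectors zero. Let $\psi$ be the linear functional that is $0$ on $z$ and $1$ on the other basis vectors. Define
\begin{align*}
t_i&=x_0+x_i+p-q-o&&(1\le i\le3),\\
x_i'&=\tfrac12(x_0+x_1+x_2+x_3)-x_i+z&&(0\le i\le3),
\end{align*}
and put
\[\cE=\{t_1,t_2,t_3,p,q,o\},\qquad\cG_0=\{x_1',x_2',x_3'\},\qquad\cG_1=\{x_0,x_1,x_2,x_3\}.\]
For $K\geq1$ and $a\in\{0,1\}$, let $P_a$ be the Gram matrix of the frame $\cG_a+K\cE$. Let $T$ be the lattice spanned by the linearly independent set $\cE$, and put $y_0=x_1'$ and $y_1=x_1$.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}[(i)]
\item For $a\in\{0,1\}$, the vector $y_a$ lies outside the span of $T$, we have $\cG_a\subset\pm y_a+T$, and $\psi=1$ on $\cG_a+\cE$.
\item $P_0$ and $P_1$ are symmetric 01-matrices.
\item Let $X$ and $X'$ be adjacency matrices. If $P_a\otimes X\sim P_a\otimes X'$ for both $a=0$ and $a=1$, then $X\sim X'$.
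\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $x_0+x_i\in T$ for $i\geq1$, so $x_i'-x_j'=x_j-x_i\in T$ for $i,j\geq1$. The other claims are immediate.

(ii) The $x_i$ are orthonormal, and so are the $x_i'$. Both families are orthogonal to $p$, $q$ and $o$. Further, $(t_i,t_j)=\delta_{ij}$, $(t_i,q)=1$ and $(t_i,p)=(t_i,o)=0$. Finally, $(t_i,x_j)=\delta_{0j}+\delta_{ij}$ and $(t_i,x_j')=1-\delta_{0j}-\delta_{ij}$.

(iii) By (ii), each $P_a\otimes X$ is an adjacency matrix, since $X$ has zero diagonal. Conjugating $P_1$ by $G_2\oplus I$ replaces each $x_i$ by $x_i'$, because $z$ is orthogonal to everything. As $x_0'$ is a unit vector orthogonal to $\cG_0+\cE$, the result is $I_1\oplus P_0$. The matrix $(G_2\oplus I)\otimes I$ is regular and balanced, so $P_1\otimes X\sim X\oplus(P_0\otimes X)$, and likewise for $X'$. By Lemma~\ref{lem:equiv},
\[X\oplus(P_0\otimes X)\sim P_1\otimes X\sim P_1\otimes X'\sim X'\oplus(P_0\otimes X')\sim X'\oplus(P_0\otimes X),\]
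and we can cancel $P_0\otimes X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (iii). The matrices in Theorem~\ref{thm:IS} are regular, rational and orthogonal, so (iii) implies (i) by Lemma~\ref{lem:witt}(ii).

Assume (i). Let the adjacency matrices satisfy $A'=Q^TAQ$, with $Q$ regular, rational and orthogonal. Take $k_0$ from Proposition~\ref{prop:large}, and choose $j$ with $3^j>3k_0$. For $(a_1,\dots,a_j)\in\{0,1\}^j$, consider the frame
\[\cP=(\cG_{a_1}+K\cE)\otimes\dots\otimes(\cG_{a_j}+K\cE)\]
in $E^{\otimes j}$. Its Gram matrix is $P=P_{a_1}\otimes\dots\otimes P_{a_j}$.

We show that $\cP$ is convertible if $K$ is large. Put $y^*=y_{a_1}\otimes\dots\otimes y_{a_j}$. Let $\cE^*$ consist of all products other than $y^*$ whose $i$th factor lies in $\{y_{a_i}\}\cup\cE$ for each $i$. By Lemma~\ref{lem:gadget}(i), the set $\cE^*\cup\{y^*\}$ is linearly independent. Moreover, the frame $\cG^*=\cG_{a_1}\otimes\dots\otimes\cG_{a_j}$ consists of at least $3^j$ vectors in $\pm y^*+T^*$, where $T^*$ is the lattice spanned by $\cE^*$. None of this depends on $K$. The remaining vectors of $\cP$ include those of $\cE^*$, and each has multiplicity at least $K$. For large $K$, Proposition~\ref{prop:coset} applies to $\cG^*$ together with the copies of the vectors of $\cE^*$, and Proposition~\ref{prop:large} applies to the rest. Fix a $K$ that works for all $2^j$ frames $\cP$.

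Give $\QQ^n$ the bilinear form with matrix $A$, and let $\Phi$ be the matrix of the product form on $E^{\otimes j}\otimes\QQ^n$. Let $B$ and $B'$ have the vectors of $\cP\otimes\be$ and $\cP\otimes\bff$ as rows, in the natural order. Then
\[B\Phi B^T=P\otimes A\qquad\text{and}\qquad B'\Phi B'^T=P\otimes A'.\]
As $\cP$ is convertible, $R^T\binom BO=\binom{B'}O$ for some balanced $R$. Since $Q$ is regular, the functional $\psi^{\otimes j}\otimes\one^T$ equals $1$ on every row of $B$ and of $B'$. Hence $R^T(\one,0)=(\one,0)$. By Lemma~\ref{lem:regular}, we may assume that $R$ is regular, after adding more zero rows. Then
\[R^T\big((P\otimes A)\oplus O\big)R=(P\otimes A')\oplus O.\]
So $P\otimes A\sim P\otimes A'$ for all $2^j$ products $P$. Removing the factors one at a time with Lemma~\ref{lem:gadget}(iii) gives $A\sim A'$.

Thus $R^T(A\oplus Y)R=A'\oplus Y$ for an adjacency matrix $Y$ and a regular balanced $R$. The matrix
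\[\hat R=\begin{pmatrix}O&R\\R^T&O\end{pmatrix}\]
is symmetric, regular and balanced, and it conjugates $A\oplus Y\oplus O$ to $O\oplus A'\oplus Y$. Let $H$ be the graph with adjacency matrix $Y\oplus O$. By Lemma~\ref{lem:design}, this conjugation is a design switching on the whole vertex set of $\Gamma\sqcup H$, and it comes from one design and an involution of its blocks.
\end{proof}

Corollary~\ref{cor:four} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:witt}(iii).

\section{Sharpness}\label{sec:sharp}

We first show that the common graph is needed.

\begin{example}\label{ex:H}
Let $\Gamma$ be the bipartite graph with vertices $1,2,3$ on one side and twelve vertices on the other. The neighbourhoods of the latter are $\{1\}$ four times, $\{2\}$ and $\{3\}$ once each, and $\{1,2\}$ and $\{1,3\}$ three times each. Let $B$ be its $3\times12$ biadjacency matrix, and let $\Gamma'$ be the bipartite complement, with $B'=J-B$. With $G=\frac23J_3-I_3$, we have
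\[BB^T=\begin{pmatrix}10&3&3\\3&4&0\\3&0&4\end{pmatrix},\qquad GBB^TG=\begin{pmatrix}2&1&1\\1&8&4\\1&4&8\end{pmatrix}=B'B'^T,\]
and $GB\one=(2,8,8)^T=B'\one$. By Witt's extension theorem, $GBS=B'$ for some regular rational orthogonal $S$. So $Q=G\oplus S$ shows that $\Gamma$ and $\Gamma'$ are rationally conjugate.

Let $A$ and $A'$ be the adjacency matrices. The vectors $e_1$, $e_2+e_3$, $Ae_1$ and $A(e_2+e_3)$ span an $A$-invariant rational subspace that contains $A\one$. On it, $A$ has characteristic polynomial $x^4-14x^2+22$, which is irreducible by Eisenstein's criterion. Hence $e_1$ is a linear combination of the vectors $A^i\one$. Every regular orthogonal $Q_1$ with $Q_1^TAQ_1=A'$ satisfies $Q_1^TA^i\one=A'^i\one$. Therefore
\[Q_1^Te_1=Q^Te_1=\tfrac13(-1,2,2,0,\dots,0)^T.\]

Suppose that $Q_1$ comes from a design switching followed by a relabelling. Then the vertices $1,2,3$ of $\Gamma'$ are points of $\cD_2$. For the characteristic vector $\chi$ of any block of $\cD_2$, the vector $Q_1\chi$ is integral. Its first entry is $\frac13(-\chi_1+2\chi_2+2\chi_3)$, which forces $\chi_1=\chi_2=\chi_3$. This gives $r=\lambda$, a contradiction. So no single design switching turns $\Gamma$ into a graph isomorphic to $\Gamma'$.
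\end{example}

The second example shows that $\RR$-cospectral graphs need not be rationally conjugate, and that two or three copies do not help.

\begin{example}\label{ex:four}
Let $\Gamma=K_{3,12}\sqcup2K_{6,6}$ and $\Gamma'=3K_{4,9}$. If $ab=36$, then the nonzero eigenvalues of $K_{a,b}$ are $\pm6$. They have eigenvectors with entries $6$ on the part of size $a$ and $\pm a$ on the other part, of squared norm $72a$. It follows that $\|u_{\pm6}\|^2=\frac12(a+b)\pm6$. Both graphs have three components and $39$ vertices, so they are $\RR$-cospectral. However,
\[q_6(\Gamma)\cong\langle6,3,3\rangle\qquad\text{and}\qquad q_6(\Gamma')\cong\langle2,2,2\rangle.\]
For odd $m$, the determinants of $q_6(m\Gamma)$ and $q_6(m\Gamma')$ are $6$ and $2$ modulo squares. For $m\equiv2\pmod4$, we can cancel the summands $\langle a,a,a,a\rangle\cong\langle1,1,1,1\rangle$. An isometry would then give $\langle6,6\rangle\cong\langle2,2\rangle$, which is impossible because $3$ is not a sum of two rational squares. So if $4\nmid m$, then by Theorem~\ref{thm:main} there is no $H$ for which design switchings turn $m\Gamma\sqcup H$ into $m\Gamma'\sqcup H$.
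\end{example}

\section{An application to known switching methods}\label{sec:appl}

GM-switching with cells of sizes $c_1,\dots,c_t$ is conjugation by $R_1\oplus\dots\oplus R_t\oplus I$, where $R_i=\frac2{c_i}J-I$. In \cite[Section~4.1.1]{IS}, a design is found for $t=1$, for cells of size four and for $(c_1,c_2)=(6,4)$, and the general case is left open. Balanced matrices settle it.

\begin{prop}
GM-switching with any number of cells of any even sizes arises from one $(r,\lambda)$-design and a permutation of its blocks. The same holds for WQH-switching with any number of cells.
\end{prop}
\begin{proof}
In GM-switching, $R_i=G_{c_i/2}$. In WQH-switching, $R_i=I-\frac1cuu^T$, where $u$ is $1$ on one half of a cell of size $2c$ and $-1$ on the other half. So $R_i=-DG_cD$ with $D=\mathrm{diag}(u)$. On each cell, take the witness $s$ from Lemma~\ref{lem:GM} in the first case and $Ds$ in the second, independently for different cells. This is a witness for the symmetric regular matrix $R_1\oplus\dots\oplus R_t$. Every neighbourhood that the method allows for an outside vertex has positive probability. Now apply Lemma~\ref{lem:design}.
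\end{proof}

The parity condition is needed. If $c_i\ge3$ is odd, then $R_i\chi$ is integral only for constant 01-vectors $\chi$, so no design gives this matrix.

\section{Conclusion}

Up to a common graph $H$, design switching produces exactly the rationally conjugate pairs, and with four copies it accounts for all $\RR$-cospectral pairs.

Two questions remain. We made no attempt to keep $H$ small, and we do not know whether its order can be polynomial in that of $\Gamma$. We also could not decide whether Theorem~\ref{thm:main} holds with GM- and WQH-switching alone. Most of our building blocks are GM-matrices, but the intermediate frames in Section~\ref{sec:main} need not have 01 Gram matrices, so our proof does not give this.

\begin{thebibliography}{99}

\bibitem{ABS} A.~Abiad, N.~van de Berg and R.~Simoens, Switching methods of level 2 for the construction of cospectral graphs, arXiv:2410.07948.

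\bibitem{ACO} A.~Abiad, J.~Cooper and U.~Okur, A general switching method for constructing E-cospectral hypergraphs, arXiv:2604.06016.

\bibitem{ACPS} A.~Abiad, D.~Crnkovi\'c, L.~Peters and A.~\v{S}vob, Switching graphs and designs, arXiv:2609.20030.

\bibitem{AH} A.~Abiad and W.~H.~Haemers, Cospectral graphs and regular orthogonal matrices of level 2, \emph{Electron. J. Combin.} 19(3) (2012), P13.

\bibitem{vDH} E.~R.~van Dam and W.~H.~Haemers, Which graphs are determined by their spectrum?, \emph{Linear Algebra Appl.} 373 (2003), 241--272.

\bibitem{GM} C.~D.~Godsil and B.~D.~McKay, Constructing cospectral graphs, \emph{Aequationes Math.} 25 (1982), 257--268.

\bibitem{GJ} J.~E.~Graver and W.~B.~Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{IS} F.~Ihringer and R.~Simoens, Design switching on graphs, arXiv:2508.11523.

\bibitem{JN} C.~R.~Johnson and M.~Newman, A note on cospectral graphs, \emph{J. Combin. Theory Ser. B} 28 (1980), 96--103.

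\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.

\bibitem{QJW} L.~Qiu, Y.~Ji and W.~Wang, On a theorem of Godsil and McKay concerning the construction of cospectral graphs, \emph{Linear Algebra Appl.} 603 (2020), 265--274.

\bibitem{Siegel} C.~L.~Siegel, Darstellung total positiver Zahlen durch Quadrate, \emph{Math. Z.} 11 (1921), 246--275.

\bibitem{WQH} W.~Wang, L.~Qiu and Y.~Hu, Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$, \emph{Linear Algebra Appl.} 563 (2019), 154--177.

\bibitem{WX} W.~Wang and C.-X.~Xu, A sufficient condition for a family of graphs being determined by their generalized spectra, \emph{European J. Combin.} 27 (2006), 826--840.

\bibitem{Wilson} R.~M.~Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.

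\bibitem{Xiang} Z.~Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.

\bibitem{ZY} C.~Zhu and Q.~Yue, A characterization of walk-matrix equivalence at corank two via reciprocal WQH switching, arXiv:2609.36895.

\end{thebibliography}

\end{document}
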